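# A short proof that polar actions on flag manifolds are coisotropic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà and Thorbergsson proved that a polar action on an irreducible compact homogeneous Kähler manifold is coisotropic. We give a short proof that uses no classification, no foliation theory and no cohomology. It applies Bochner's formula on a submanifold where the norm of the moment map is maximal. The same proof settles the reducible case.

## 1. Introduction

Let $G$ be a compact group of isometries of a complete Riemannian manifold. The action is *polar* if it has a *section*: a connected complete immersed submanifold that meets every orbit and is orthogonal to the orbits at all of its points. Sections need not be closed or embedded, so the "weakly polar" actions of [PT] are included. An action on a Kähler manifold is *coisotropic* if the complex structure $J$ maps the normal spaces of the principal orbits into their tangent spaces.

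As in [PT], an *irreducible compact homogeneous Kähler manifold* is a simply connected one that is not a Riemannian product. The identity component of its isometry group is then a compact simple Lie group.

**Theorem** ([PT, Theorem 1.1]). *Let $M$ be an irreducible compact homogeneous Kähler manifold, and let $G$ be a compact group of isometries of $M$ with $\dim G>0$. If the action of $G$ is polar, then it is coisotropic.*

The hypothesis $\dim G>0$ is tacit in [PT]. It is necessary, since $M$ itself is a section for a finite group.

**Previous work.** The original proof is the only one I know in this generality; later papers such as [BG] and [T] quote the theorem from [PT]. That proof studies the maximal complex subbundle $H$ of the tangent bundle of a section. Its ingredients are:

1. an extension of $H$ to a smooth distribution across the singular orbits, using reflections and Bott–Samelson cycles;
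2. the Blumenthal–Hebda decomposition theorem for totally geodesic foliations [BH];
3. the indecomposability of the cohomology ring of $M$ [O];
4. the Borel fixed point theorem;
5. Dadok's classification of polar representations [D], followed by an inspection of the Eschenburg–Heintze list [EH].

**What is new.** The proof below uses none of these five ingredients. It relies only on the textbook facts stated in §2 and has three steps:

- The bisectional curvature between $H$ and $H^\perp$ is nonpositive.
- Where the moment map has maximal norm, the failure of a section to be totally real is measured by the tangent space of a compact complex submanifold $S$.
- Bochner's formula shows that $S$ is a point.

Irreducibility enters only in the last lines. This yields a necessary and sufficient condition in the reducible case (§4).

**Credit.** The parallel bundle $H$ is taken from [PT]. The submanifold $S$ and its property (5) below appear in Gori–Podestà [GP], who follow Kirwan [Ki]. Lemma 1 is an application of the Ricci equation, and similar identities are known for complex Riemannian foliations [MN, §2]. Everything needed from these sources is proved here.

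## 2. Standard facts

We write $\langle\, ,\rangle$ for the metric of $M$, $\nabla$ for its Levi-Civita connection, and $R(u,v)=\nabla^2_{u,v}-\nabla^2_{v,u}$ for its curvature.

**Flag manifolds** [B, Chapter 8]. Let $L$ be the identity component of the isometry group of $M$. Fix an invariant inner product $(\, ,)$ on its Lie algebra $\mathfrak l$, with norm $\|\cdot\|$. The group $L$ acts holomorphically, and its moment map identifies $M$ with an adjoint orbit in $\mathfrak l$. Thus each $X\in\mathfrak l$ gives a Killing field $X^*_x=[X,x]$ and a function $h_X(x)=(x,X)$ on $M$, with

$$\operatorname{grad}h_X=JX^*,\qquad \nabla_{Ju}X^*=J\nabla_uX^*. \tag{1}$$

Evaluating $dh_X$ on $Y^*$ gives

$$\langle JX^*,Y^*\rangle=h_{[X,Y]}. \tag{2}$$

**Zeros of Killing fields** [Ko]. Each connected component of the zero set of $X^*$ is a closed totally geodesic submanifold. Its tangent space is the kernel of the skew-symmetric map $u\mapsto\nabla_uX^*$. By (1), it is a complex submanifold.

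**Polar actions** [PaT]; for immersed sections see [G, §1.1].

- **(P1)** Every point lies on a section, and sections are totally geodesic. The regular points, meaning those on principal orbits, are dense in each section $\Sigma$. At a regular point $x$, the space $T_x\Sigma$ is the whole normal space of the orbit.
- **(P2)** At every $x\in\Sigma$, the space $T_x\Sigma$ is a section for the representation of the isotropy group $G_x$ on the normal space of the orbit.

A section for a compact group is also a section for its identity component. Indeed, by (P1) it is the exponential image of a normal space of an orbit, and this image meets every orbit of the identity component, as one sees from a shortest geodesic between two orbits. We may therefore assume that $G$ is connected, so that $G\subset L$. The same remark and (P2) give:

- **(P3)** $T_x\Sigma$ contains every vector that is normal to the orbit at $x$ and fixed by the identity component $G_x^0$.

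## 3. Proof of the theorem

Along a section $\Sigma$, write $T=T\Sigma$ and $N=T^\perp$, and define

$$H=T\cap JT,\qquad D=T\cap JN,\qquad E=T\cap D^\perp .$$

Since $\Sigma$ is totally geodesic and $J$ is parallel, all of these are parallel subbundles of $TM|_\Sigma$. We have $H\subset E$, because $JT\perp JN$. Our goal is to prove $E=0$, which says that $JT\subset N$.

Let $\mathfrak g$ be the Lie algebra of $G$. For $X\in\mathfrak g$, the field $X^*$ takes values in $N$ along $\Sigma$. Hence, for $X,Y\in\mathfrak g$ and $u\in T$, the Killing equation gives

$$\langle\nabla_uX^*,Y^*\rangle-\langle\nabla_uY^*,X^*\rangle=\langle[X^*,Y^*],u\rangle=0. \tag{3}$$

### Step 1. A curvature inequality

**Lemma 1.** *If $x\in\Sigma$, $v\in H_x$, and $w\in T_xM$ is orthogonal to $H_x$, then $\langle R(v,Jv)w,Jw\rangle\ge0$.*

*Proof.* Since $H$ is a subbundle and regular points are dense, we may assume that $x$ is regular. Then $N_x=\{X_x^*:X\in\mathfrak g\}$. For $u\in T_x\Sigma$, define an endomorphism $A_u$ of $T_xM$ by

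$$A_u=0\ \text{ on }T_x\Sigma,\qquad A_uX^*_x=\nabla_uX^*\in N_x\quad (X\in\mathfrak g).$$

By (3), $A_u$ is well defined and symmetric.

Also by (3), the one-form $u\mapsto\langle\nabla_uX^*,Y^*\rangle$ on $\Sigma$ equals $\frac12d\langle X^*,Y^*\rangle$. Its exterior derivative therefore vanishes:

$$\langle R(u,u')X^*,Y^*\rangle+\langle\nabla_{u'}X^*,\nabla_uY^*\rangle-\langle\nabla_uX^*,\nabla_{u'}Y^*\rangle=0\qquad(u,u'\in T_x\Sigma).$$

Since $R(u,u')$ preserves the parallel bundle $N$, this says that $R(u,u')=A_{u'}A_u-A_uA_{u'}$ on $N_x$.

Put $A=A_v$. By (1), $A_{Jv}=JA$. Both $A$ and $JA$ are symmetric, so $JA=-AJ$. Consequently

$$R(v,Jv)=JA^2-AJA=2JA^2\quad\text{on }N_x.$$

Both $R(v,Jv)$ and $2JA^2$ commute with $J$, so they agree on $N_x+JN_x=H_x^\perp$. Hence $\langle R(v,Jv)w,Jw\rangle=2|Aw|^2\ge 0$. ∎

### Step 2. The maximum of the moment map

Let $\mu:M\to\mathfrak g$ be the restriction of the orthogonal projection $\mathfrak l\to\mathfrak g$. It is $G$-equivariant, so $f=\frac12\|\mu\|^2$ is $G$-invariant. By (1),

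$$(\operatorname{grad}f)_x=J\,\mu(x)^*_x. \tag{4}$$

Choose a maximum point $q$ of $f$ and put $\xi=\mu(q)$. Then $\xi\ne0$, since otherwise $h_X$, and hence $X^*$, would vanish for all $X\in\mathfrak g$. By (4), $\xi^*_q=0$. Let

$$S=\text{the connected component of the zero set of }\xi^*\text{ that contains }q .$$

This is a compact, totally geodesic, complex submanifold of $M$.

The function $h_\xi$ is constant on $S$, because its gradient vanishes there. So for $x\in S$ we have $(\mu(x),\xi)=\|\xi\|^2$. Since also $\|\mu(x)\|\le\|\xi\|$, it follows that $\mu(x)=\xi$. Thus $h_X$ is constant on $S$ for every $X\in\mathfrak g$, which means that $JX^*\perp S$. As $S$ is complex, we have shown:

$$\mu\equiv\xi\ \text{ on }S,\qquad X^*\perp S\ \text{ for all }X\in\mathfrak g. \tag{5}$$

**Lemma 2.** *If $x\in S$ and $\Sigma$ is a section through $x$, then $T_xS=H_x=E_x$.*

*Proof.* Since $H\subset E$, it suffices to prove two inclusions.

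*(a) $T_xS\subset H_x$.* The group $G_x^0$ fixes $x$ and $\mu(x)=\xi$, so it preserves $S$. By (5), its orbits in $S$ are also orthogonal to $S$, so it fixes $S$ pointwise. Now (5) and (P3) give $T_xS\subset T_x\Sigma$. Since $T_xS$ is complex, it lies in $H_x$.

*(b) $E_x\subset T_xS$.* The gradient of the invariant function $f$ is tangent to $\Sigma$ at regular points, and hence at all points of $\Sigma$. By (4) it also lies in $JN$. So it lies in $D$ and is orthogonal to $E$.

Let $v\in E_x$, and let $\gamma$ be the geodesic in $\Sigma$ with $\gamma'(0)=v$. Since $E$ is parallel, $\gamma'$ stays in $E$, so $f$ is constant along $\gamma$. Thus $\gamma$ consists of maximum points of $f$, and (4) gives $\mu(\gamma(t))^*_{\gamma(t)}=0$ for all $t$. Differentiating covariantly at $t=0$ yields

$$\nabla_v\xi^*+\eta^*_x=0,\qquad\text{where }\eta=d\mu(v)\in\mathfrak g.$$

Using (3) and $\xi^*_x=0$, we obtain

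$$|\nabla_v\xi^*|^2=-\langle\nabla_v\xi^*,\eta^*_x\rangle=-\langle\nabla_v\eta^*,\xi^*_x\rangle=0.$$

Hence $v\in\ker(\nabla\xi^*)_x=T_xS$. ∎

### Step 3. Bochner's formula

**Lemma 3.** *$S$ is a point.*

*Proof.* Let $\mathfrak m=[\xi,\mathfrak l]$, and take $Y=[\xi,Z]\in\mathfrak m$. Along $S$ we have $Y^*=\pm[\xi^*,Z^*]=\mp\nabla_{Z^*}\xi^*$. The image of the skew-symmetric map $\nabla\xi^*$ is orthogonal to its kernel, so $Y^*\perp S$.

Differentiating (1) gives $\nabla^2_{u,Jv}Y^*=J\nabla^2_{u,v}Y^*$, and therefore

$$R(v,Jv)Y^*=J\big(\nabla^2_{v,v}Y^*+\nabla^2_{Jv,Jv}Y^*\big).$$

Let $x\in S$, and let $v_1,Jv_1,\dots,v_k,Jv_k$ be an orthonormal basis of $T_xS$. Since $S$ is totally geodesic, its Laplacian $\Delta_S$ is the trace over $T_xS$ of the Hessian of $M$. Hence, at $x$,

$$\tfrac12\Delta_S|Y^*|^2=\sum_{i=1}^k\Big(2|\nabla_{v_i}Y^*|^2+\langle R(v_i,Jv_i)Y^*,JY^*\rangle\Big).$$

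Choose any section through $x$. By Lemma 2, $v_i\in H_x$ and $Y_x^*\perp H_x$. So the curvature terms are nonnegative by Lemma 1. The left side has integral zero over the compact manifold $S$. Therefore $Y^*$ is parallel along $S$ for every $Y\in\mathfrak m$.

By (2), $h_{[Y,Y']}$ is then constant on $S$ for all $Y,Y'\in\mathfrak m$. The functions $h_Y$ with $Y\in\mathfrak m$ vanish on $S$, since $h_{[\xi,Z]}=\langle J\xi^*,Z^*\rangle$. Thus $h_W$ is constant on $S$ for every $W$ in

$$\mathfrak i=\mathfrak m+[\mathfrak m,\mathfrak m].$$

This subspace is an ideal of $\mathfrak l$. Indeed, $\mathfrak l=\mathfrak z\oplus\mathfrak m$ with $\mathfrak z=\ker\operatorname{ad}\xi$, and $[\mathfrak z,\mathfrak m]\subset\mathfrak m$. It follows that $[\mathfrak z,\mathfrak i]\subset\mathfrak i$ and $[\mathfrak m,\mathfrak l]\subset\mathfrak i$.

Since $\mathfrak l$ is simple and $\xi\ne0$, we have $\mathfrak m\ne0$, and so $\mathfrak i=\mathfrak l$. Every linear function on $\mathfrak l$ is therefore constant on $S\subset\mathfrak l$. ∎

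**End of the proof.** Let $\Sigma$ be a section through $q$. By Lemmas 2 and 3, $E_q=T_qS=0$. Since $E$ is parallel, $E=0$, so $JT\subset N$ along all of $\Sigma$. Every principal orbit meets $\Sigma$, and at a common point its normal and tangent spaces are $T$ and $N$. As $G$ acts by holomorphic isometries, every principal orbit is coisotropic. ∎

## 4. The reducible case

**Corollary.** *Let $M=M_1\times\dots\times M_r$ be a product of irreducible compact homogeneous Kähler manifolds. A polar action of a compact connected group $G$ on $M$ is coisotropic if and only if $G$ acts nontrivially on every factor $M_j$.*

*Proof.* Here $\mathfrak l=\mathfrak l_1\oplus\dots\oplus\mathfrak l_r$ with each $\mathfrak l_j$ simple, and $M_j$ is an adjoint orbit in $\mathfrak l_j$. If $G$ acts trivially on $M_j$, then the normal spaces of all orbits contain the complex subspace $TM_j$, so the action is not coisotropic.

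Conversely, suppose that $G$ acts nontrivially on every factor. In §3, simplicity of $\mathfrak l$ was used only to conclude that $\mathfrak i=\mathfrak l$. This conclusion still holds if every component $\xi_j\in\mathfrak l_j$ of $\xi$ is nonzero, because the ideal $\mathfrak i$ then meets every $\mathfrak l_j$ nontrivially.

If some $\xi_j$ were zero, then $S$ would contain the copy of $M_j$ through $q$. By (5), the $M_j$-component of $X^*$ would vanish for every $X\in\mathfrak g$. Then $G$ would act trivially on $M_j$, a contradiction. ∎
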